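\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\tot}{\mathfrak{t}}
\newcommand{\Ga}{\boldsymbol{\alpha}}
\newcommand{\Gt}{\boldsymbol{\theta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rvol}{\mathrm{Vol}_{\mathrm{rel}}}

\title{On Horn's Volume Function\\ and the Berenstein--Zelevinsky Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coquereaux, McSwiggen and Zuber showed that the volume function of Horn's problem, for a compact semisimple Lie algebra without $\mathfrak{su}(2)$ summands, equals the relative volume of the Berenstein--Zelevinsky polytope. We give a short proof, valid for all real triples in the closed Weyl chamber. It has three steps: (i) we read the decomposition of a product of two characters as a Riemann sum; (ii) we invert a Fourier transform, which gives the identity almost everywhere; (iii) we reach every triple by a monotonicity property of the polytopes. No Ehrhart theory, lattice sums or splines are needed.
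\end{abstract}

\section{Introduction}

Horn's problem asks how the spectrum of a sum of two Hermitian matrices depends on the spectra of the summands. It has a probabilistic form for any compact connected semisimple Lie group $G$, with Lie algebra $\gog$. One draws independent uniform elements from the coadjoint orbits of $\alpha$ and $\beta$, and asks for the law of the orbit $\gamma$ of their sum. Up to an explicit factor, the density of this law is the \emph{volume function} $\CJ(\alpha,\beta;\gamma)$.

Our subject is the theorem that $\CJ(\alpha,\beta;\gamma)$ is the relative volume of the Berenstein--Zelevinsky (BZ) polytope $H_{\alpha\beta}^\gamma$. It is due to Coquereaux, McSwiggen and Zuber \cite[Prop.~3]{CMZ}, following the case of $\mathrm{SU}(n)$ in \cite{CZ}. Their proof first expresses $\CJ$ in terms of tensor product multiplicities, using a theorem of Etingof and Rains on lattice sums \cite{ER}. It then uses Ehrhart quasi-polynomials and a result of McMullen on their leading coefficients, compares the lattice point counts of neighboring polytopes, and ends with an approximation by rational triples. McSwiggen \cite{McS} later derived the semiclassical limit of the multiplicities, in the sense of distributions, from a convolution identity involving a box spline.

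The proof below needs none of these tools. We never count the integer points of an individual BZ polytope. We sum over all values of $\gamma$ at once, and the result is an ordinary Riemann sum in $\R^N$, where $N$ is the number of positive roots. The only inputs from Lie theory are the formulae of Weyl and Harish-Chandra and the counting property for which the BZ polytope was constructed.

Several of the ideas have earlier sources. Rescaling a character identity to obtain a statement about orbital measures is Heckman's method \cite{Heck}; see also \cite[sect.~7]{Def}. M\'eliot \cite[Thm.~7.11]{Mel} studies the asymptotics of multiplicities by means of a single string polytope containing all values of $\gamma$. Biane, Bougerol and O'Connell \cite[sect.~5]{BBO} use Brownian motion to prove a product formula closely related to (\ref{product}) below. These results concern measures, whereas the theorem of \cite{CMZ} concerns each triple, including those on a wall or on the boundary of the support. What we add is a direct path to that pointwise statement, in which the single inequality (\ref{monotone}) disposes of all the degenerate triples together.

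\subsection{$\CJ$ and the BZ polytope}

Let $\tot\subset\gog$ be a Cartan subalgebra of dimension $r$, identified with its dual by an invariant inner product. We write $W$ for the Weyl group, $\epsilon$ for its sign character, $\CC_+$ for the closed dominant chamber, $Q$ for the root lattice and $\rho$ for the Weyl vector. The positive roots are $\Ga_1,\dots,\Ga_N$, the first $r$ being simple. Put $\Delta(x)=\prod_{a=1}^N\langle\Ga_a,x\rangle$ and $\CH(\alpha,\ii x)=\int_G e^{\ii\langle g\cdot\alpha,x\rangle}\,dg$, with $dg$ the Haar probability measure. The volume function is
\begin{equation}\label{Jdef}
\CJ(\alpha,\beta;\gamma)=\frac{\Delta(\alpha)\Delta(\beta)\Delta(\gamma)}{(2\pi)^r\,|W|\,\Delta(\rho)^3}\int_\tot \Delta(x)^2\,\CH(\alpha,\ii x)\,\CH(\beta,\ii x)\,\overline{\CH(\gamma,\ii x)}\;dx .
\end{equation}
We scale the inner product so that $Q$ has covolume 1.\footnote{This normalization of $dx$ is implicit in \cite{CMZ}: it is the one for which the measure $dT$ of their sect.~3 has mass 1, and the one used in their $B_2$ examples. For any other scaling, such as that of the Killing form, the same proof gives (\ref{main}) with the right-hand side divided by the covolume of $Q$.}

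For $u\in\R^N$ let $\pi(u)=\sum_a u_a\Ga_a$. Berenstein and Zelevinsky \cite[Thm.~2.2]{BZ} give a finite system of homogeneous linear inequalities in $(\alpha,\beta,\gamma,u)$ with the following property. For $\alpha,\beta,\gamma\in\CC_+$, let $H_{\alpha\beta}^\gamma$ be the set of $u\in\R_{\ge0}^N$ that satisfy these inequalities and the equation $\pi(u)=\alpha+\beta-\gamma$. Then for all dominant weights $\lambda,\mu,\nu$, the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$ is
\begin{equation}\label{BZ}
C_{\lambda\mu}^\nu=\#\big(H_{\lambda\mu}^\nu\cap\Z^N\big).
\end{equation}
The form of the inequalities will play no role. Pairing the equation for $\pi(u)$ with $\rho$ shows that
\begin{equation}\label{bounded}
\sum_a u_a\langle\Ga_a,\rho\rangle\le\langle\alpha+\beta,\rho\rangle\qquad\text{for } u\in H_{\alpha\beta}^\gamma ,
\end{equation}
so the polytopes are uniformly bounded when $\alpha$ and $\beta$ are bounded.

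Let $d=N-r$. The \emph{relative volume} $\rvol$ is the $d$-dimensional volume on the fibers of $\pi$, normalized so that the lattice $\Lambda=\Z^N\cap\ker\pi$ has covolume 1. Write $y=(u_{r+1},\dots,u_N)$. Since the simple roots are a basis of $Q$, the linear map $u\mapsto(\pi(u),y)$ takes $\Z^N$ bijectively onto $Q\times\Z^d$. Hence $\rvol$ is Lebesgue measure $dy$ on each fiber, and for fixed $\alpha,\beta$ the substitution $\gamma=\alpha+\beta-\pi(u)$ gives
\begin{equation}\label{jacobian}
du=d\gamma\,dy .
\end{equation}

\subsection{Organization of the paper}
\begin{itemize}
\item In sect.~\ref{sec:fourier} we write $\CJ$ as an absolutely convergent Fourier integral.
\item In sect.~\ref{sec:volume} we prove the theorem.
\item Sect.~\ref{sec:LR} and the appendix are complements, not used in the proof. They give short derivations of the $\CJ$-LR relations of \cite{CMZ} and of the covolume formula conjectured there.
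\end{itemize}

\section{$\CJ$ as a Fourier transform}\label{sec:fourier}

Define the alternating sums
\[
A_\alpha(x)=\sum_{w\in W}\epsilon(w)\,e^{\ii\langle w\alpha,x\rangle},\qquad \alpha\in\tot,\quad x\in\tot\otimes\mathbb{C}.
\]
Weyl's formulae for the irreducible characters $\chi_\lambda$, viewed as functions of $x$, read
\begin{equation}\label{Weyl}
A_\rho\,\chi_\lambda=A_{\lambda+\rho},\qquad A_\rho(x)=\prod_{a=1}^N 2\ii\sin\frac{\langle\Ga_a,x\rangle}{2}.
\end{equation}
Harish-Chandra's formula \cite{HC} states that
\[
F_\alpha(x):=\frac{\Delta(\alpha)}{\Delta(\rho)}\,\CH(\alpha,\ii x)=\frac{A_\alpha(x)}{\Delta(\ii x)} .
\]
In particular this quotient is entire and $W$-invariant. Substituting in (\ref{Jdef}), we obtain, as in \cite[sect.~2]{McS},
\begin{equation}\label{JFourier}
\CJ(\alpha,\beta;\gamma)=\frac{1}{(2\pi)^r|W|}\int_\tot F_\alpha A_\beta\overline{A_\gamma}\;dx=\frac{1}{(2\pi)^r}\int_\tot F_\alpha(x)A_\beta(x)\,e^{-\ii\langle\gamma,x\rangle}\,dx .
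\end{equation}
The second equality holds because $F_\alpha A_\beta$ is skew under $W$, so that the $|W|$ terms of $\overline{A_\gamma}$ contribute equally.

In \cite{CMZ} the continuity of $\CJ$ is attributed to power counting. We include a proof, which also justifies the integrals above. It uses the maximum principle as in Malgrange's division lemma (see \cite[ch.~8]{Rudin}); finer estimates for $A_\alpha$ may be found in \cite{LZ}.

\begin{lemma}\label{lem}
If $\gog$ has no $\mathfrak{su}(2)$ summand, then $F_\alpha$ is integrable on $\tot$, and $\CJ$ is jointly continuous in its three arguments.
\end{lemma}

\begin{proof}
By invariance it is enough to bound $F_\alpha(x)$ for $x\in\CC_+$. Let $M_a$ and $m_a$ be the larger and the smaller of the numbers $\langle\Ga_a,x\rangle$ and $\langle\Ga_a,\rho\rangle$. For $|z|=1$ we have $|M_a+zm_a|=|\langle\Ga_a,x+z\rho\rangle|$. On the unit circle, the entire function $z\mapsto F_\alpha(x+z\rho)\prod_a(M_a+zm_a)$ therefore has modulus $|A_\alpha(x+z\rho)|\le|W|e^{|\alpha||\rho|}$. The maximum principle at $z=0$ gives
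\[
|F_\alpha(x)|\le |W|\,e^{|\alpha||\rho|}\prod_{a=1}^N M_a^{-1}\le c\,e^{|\alpha||\rho|}\prod_{a=1}^N\big(1+\langle\Ga_a,x\rangle\big)^{-1},
\]
where $c$ depends only on $\gog$.

Use the coordinates $t_j=\langle\Ga_j,x\rangle\ge0$, $j\le r$. By hypothesis, the highest root $\Gt$ of each simple summand is not a simple root. It satisfies $\langle\Gt,x\rangle\ge t_j$ for every simple root $\Ga_j$ of that summand, so $1+\langle\Gt,x\rangle$ is at least the product of the corresponding $(1+t_j)^{1/r}$. Keeping only the simple and the highest roots, we get
\[
|F_\alpha(x)|\le c\,e^{|\alpha||\rho|}\prod_{j=1}^r(1+t_j)^{-1-1/r},
\]
which is integrable. Since $|A_\beta|\le|W|$ on $\tot$, continuity follows from (\ref{JFourier}) by dominated convergence.
\end{proof}

\section{$\CJ$ as the volume of a polytope}\label{sec:volume}

\begin{proposition}[{\cite[Prop.~3]{CMZ}}]\label{prop:main}
Suppose that the compact semisimple Lie algebra $\gog$ has no $\mathfrak{su}(2)$ summand. Then every triple $\alpha,\beta,\gamma\in\CC_+$ satisfies
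\begin{equation}\label{main}
\CJ(\alpha,\beta;\gamma)=\rvol(H_{\alpha\beta}^\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Denote the right-hand side by $V(\alpha,\beta;\gamma)$.

\subsubsection*{Step 1: a Riemann sum.}
Let $U_{\alpha\beta}\subset\R^N$ be the disjoint union of the $H_{\alpha\beta}^\gamma$ over $\gamma\in\CC_+$. Eliminating $\gamma=\alpha+\beta-\pi(u)$, we see that $U_{\alpha\beta}$ is defined by finitely many inequalities $\ell_j(u)\le h_j(\alpha,\beta)$, where $\ell_j$ and $h_j$ are fixed linear forms. We may assume that no $\ell_j$ is zero. Indeed, an inequality $0\le h_j$ in the list holds for all pairs of dominant weights, because $V_\lambda\otimes V_\mu\neq0$, and hence on all of $\CC_+^2$.

By (\ref{BZ}) and (\ref{Weyl}), the decomposition $\chi_\lambda\chi_\mu=\sum_\nu C_{\lambda\mu}^\nu\chi_\nu$ takes the form
\[
A_{\lambda+\rho}\,A_{\mu+\rho}=A_\rho\sum_{u\in U_{\lambda\mu}\cap\Z^N}A_{\lambda+\mu+\rho-\pi(u)} .
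\]
Fix $\alpha,\beta\in\CC_+$ and $x\in\tot$, and choose dominant weights with $\lambda_n/n\to\alpha$ and $\mu_n/n\to\beta$. We evaluate this identity at $x/n$, using $A_\eta(x/n)=A_{\eta/n}(x)$:
\[
A_{(\lambda_n+\rho)/n}(x)\,A_{(\mu_n+\rho)/n}(x)=n^NA_\rho(x/n)\cdot\frac1{n^N}\sum_{u\in U_{\lambda_n\mu_n}\cap\Z^N}A_{(\lambda_n+\mu_n+\rho-\pi(u))/n}(x).
\]
The left-hand side tends to $A_\alpha(x)A_\beta(x)$, and $n^NA_\rho(x/n)\to\Delta(\ii x)$ by (\ref{Weyl}).

The remaining factor is the integral over $v\in\R^N$ of a step function, equal to the summand of index $u=\lfloor nv\rfloor$ if there is one and to zero otherwise. These step functions are bounded by $|W|$, and by (\ref{bounded}) they vanish outside a fixed ball. Off the finitely many hyperplanes $\ell_j(v)=h_j(\alpha,\beta)$, they converge to $\mathbf 1_{U_{\alpha\beta}}(v)\,A_{\alpha+\beta-\pi(v)}(x)$. Dominated convergence now gives
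\begin{equation}\label{product}
F_\alpha(x)A_\beta(x)=\int_{U_{\alpha\beta}}A_{\alpha+\beta-\pi(u)}(x)\,du
\end{equation}
when $\Delta(x)\ne0$, and then for all $x$ by continuity.

\subsubsection*{Step 2: equality almost everywhere.}
By (\ref{jacobian}), integrating first over $y$ turns (\ref{product}) into
\begin{equation}\label{transform}
F_\alpha(x)A_\beta(x)=\int_{\CC_+}V(\alpha,\beta;\gamma)\,A_\gamma(x)\,d\gamma .
\end{equation}
Thus $F_\alpha A_\beta$ is the Fourier transform of the $W$-skew extension of the integrable function $V(\alpha,\beta;\cdot)$. It is itself integrable by Lemma \ref{lem}. Fourier inversion and (\ref{JFourier}) show that (\ref{main}) holds for almost every $\gamma\in\CC_+$.

\subsubsection*{Step 3: equality everywhere.}
Write $p,q$ for triples in $\CC_+^3$, and $H(p)$ for the polytope of $p$. The polytopes are defined by closed conditions and are locally uniformly bounded. Fatou's lemma in the variable $y$ therefore gives
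\begin{equation}\label{usc}
\limsup_{k\to\infty}V(p_k)\le V(p)\qquad\text{whenever } p_k\to p .
\end{equation}
In particular $V$ is measurable, and by Step 2 and Fubini's theorem, $\CJ=V$ almost everywhere on $\CC_+^3$.

Let $K=\{q:V(q)>0\}$. The defining conditions are linear and homogeneous, so $K$ is stable under dilations and $H(p)+H(q)\subset H(p+q)$. If $H(q)$ is nonempty, then $H(p+q)$ contains a translate of $H(p)$. Hence
\begin{equation}\label{monotone}
V(p)\le V(p+q)\qquad\text{for all } p\in\CC_+^3,\ q\in K .
\end{equation}
For regular $\alpha$ and $\beta$, the left-hand side of (\ref{transform}) is a product of nonzero analytic functions, so $V(\alpha,\beta;\cdot)$ is not zero almost everywhere. Thus $K$ has positive measure, and by dilation it has positive measure in every ball centered at $0$.

Given any $p\in\CC_+^3$, we can therefore choose $q_k\in K$ with $q_k\to0$ and $V(p+q_k)=\CJ(p+q_k)$. By Lemma \ref{lem} these numbers converge to $\CJ(p)$. Their limit is at least $V(p)$ by (\ref{monotone}), and at most $V(p)$ by (\ref{usc}).
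\end{proof}

\noindent{\bf Remarks}\\
1. The hypothesis on $\gog$ enters only through Lemma \ref{lem}. Formula (\ref{transform}) holds for every compact semisimple $\gog$. The pointwise statement does need the hypothesis: for $\mathfrak{su}(2)$, with $\alpha=0$ and $\beta=\gamma$, the polytope is a point of 0-dimensional volume 1, while $\CJ$ vanishes.\\
2. Concerning $\pi$, we used only that it sends the $N$ coordinate vectors to positive roots, among which all the simple roots occur. The proof therefore applies unchanged to the polytopes in string parameters of \cite[Thms.~2.3--2.5]{BZ}, including those used for $B_2$ in \cite{CMZ}.

\section{The $\CJ$-LR relations}\label{sec:LR}

The relations from which the proof in \cite{CMZ} starts can also be obtained without lattice sums. We keep the hypothesis on $\gog$, and write $C_{\lambda\mu\kappa}^\nu$ for the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu\otimes V_\kappa$.

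\begin{proposition}\label{prop:LR}
For all dominant weights $\lambda,\mu,\nu$,
\begin{equation}\label{JLR}
\CJ(\lambda+\rho,\mu+\rho;\nu+\rho)=\sum_\kappa\CJ(\rho,\rho;\kappa+\rho)\,C_{\lambda\mu\kappa}^\nu ,
\end{equation}
where $\kappa$ runs over the dominant weights in $\nu-\lambda-\mu+Q$ such that $\rho-\kappa$ has strictly positive coordinates in the basis of simple roots.
\end{proposition}

\begin{proof}
By orthogonality of characters, $\chi_\lambda\chi_\mu\overline{\chi_\nu}=\sum_\kappa C_{\lambda\mu\kappa}^\nu\,\overline{\chi_\kappa}$, a finite sum over dominant weights in $\nu-\lambda-\mu+Q$. Multiply by $F_\rho A_\rho\overline{A_\rho}$ and integrate over $\tot$. By (\ref{Weyl}) and (\ref{JFourier}) this gives (\ref{JLR}), summed over all such $\kappa$.

Suppose that the coefficient of some simple root in $\rho-\kappa$ is not positive. On $H_{\rho\rho}^{\kappa+\rho}$ we have $\pi(u)=\rho-\kappa$ and $u\ge0$. So this polytope is empty, or else the coordinate attached to the highest root of the corresponding summand vanishes on it. That coordinate is one of the $y$'s, so the term is zero by Proposition \ref{prop:main}.
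\end{proof}

When $\lambda+\mu-\nu\in Q$, (\ref{JLR}) is the first relation of \cite[Prop.~2]{CMZ}. For regular weights, applying it to $(\lambda-\rho,\mu-\rho,\nu-\rho)$ gives the second.

\section*{Appendix: The covolume of $\Lambda$}

The Euclidean $d$-volume of $H_{\alpha\beta}^\gamma$ equals $\delta^{1/2}\,\CJ(\alpha,\beta;\gamma)$, where $\delta^{1/2}$ is the Euclidean covolume of $\Lambda$. We compute $\delta$ for simple $\gog$.

Write $\Ga_a=\sum_{j\le r}B_{aj}\Ga_j$ for $a>r$. Since $y$ maps $\Lambda$ bijectively onto $\Z^d$, the vectors $e_a-\sum_jB_{aj}e_j$ form a basis of $\Lambda$. Hence
\[
\delta=\det(I_d+BB^T)=\det(I_r+B^TB).
\]
Let $(\omega_j^\vee)$ be the basis dual to the simple roots, $h^\vee$ the dual Coxeter number and $\Gt$ the highest root. The standard expression of the Killing form in terms of $h^\vee$ gives
\[
(I_r+B^TB)_{jk}=\sum_{a=1}^N\langle\Ga_a,\omega_j^\vee\rangle\langle\Ga_a,\omega_k^\vee\rangle=\tfrac12\,h^\vee\langle\Gt,\Gt\rangle\,\langle\omega_j^\vee,\omega_k^\vee\rangle .
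\]
The Gram matrix of the $\omega_j^\vee$ is the inverse of that of the simple roots. The latter has determinant $\det C\,\prod_j\frac12\langle\Ga_j,\Ga_j\rangle$, where $C$ is the Cartan matrix. Therefore
\[
\delta=\frac{(h^\vee)^r}{\det C}\,\prod_{j=1}^r\frac{\langle\Gt,\Gt\rangle}{\langle\Ga_j,\Ga_j\rangle},
\]
which is the formula conjectured in the appendix of \cite{CMZ}.

\end{document}
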